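\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\gR}{\mathbf{R}}
\newcommand{\inc}{{\rm in}}

\title{A cubic equation for diffraction by a Dirichlet right angle on a square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diffraction of a plane wave by a blocked quadrant of a square lattice is considered.
Shanin and Korolkov solved this problem by a Sommerfeld integral with an algebraic
transformant. A short proof of their result is given. The transformant is shown to be
a single fraction ${\rm const}/(z-z_\inc)$, where $z$ is a root of an explicit cubic
equation. Neither Abel's theorem nor elliptic integrals are needed.
\end{abstract}

\section*{NOTATIONS}
\begin{tabular}{cp{0.72\textwidth}}
$K$, $\lambda$ & wavenumber parameter and $\lambda=4-K^2$\\
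$x$, $y$ & parameters of a plane wave $x^my^n$\\
$t$ & spectral variable, see (\ref{eq_t})\\
$I_x$, $I_y$, $\Omega$ & two cuts on the $t$-sphere and their complement\\
$\gR$, $\gR_3$ & dispersion surface and its 3-sheet covering\\
$N_j$, $\infty_j$ & copies of $\Omega$ forming $\gR_3$ and their infinite points\\
$\Lambda$ & the shift $N_j\to N_{j+4}$\\
$v$, $\Psi$ & function and 1-form defined by (\ref{eq_Psi})\\
$D$, $\gamma$, $\ell$ & constants depending only on $K$, see (\ref{eq_v2}), (\ref{eq_ell})\\
$Q(z)$; $z_0$, $z_x$, $z_y$ & rational function (\ref{eq_Q}); branches of its inverse\\
$A$; $\tilde x_1,\dots,\tilde x_4$ & Sommerfeld transformant; its poles\\
$\varpi$ & $\exp\{2\pi i/3\}$
\end{tabular}

\section{Introduction}

This paper returns to the problem solved by Shanin and Korolkov in \cite{SK20,SK22}.
A plane wave travels along a square lattice and meets a quadrant in which the field is
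forced to vanish. In \cite{SK20} the field was written as a Sommerfeld integral on a
3-sheet covering $\gR_3$ of the dispersion surface $\gR$. The unknown factor of the
integrand, the transformant $A$, has four prescribed poles on $\gR_3$, and it was
expressed through elliptic functions. The same diffraction problem can also be posed as a
$3\times3$ Wiener--Hopf equation~\cite{KAK}.

The main result of \cite{SK22} is an explicit algebraic expression for $A$. It is obtained
in three steps. Two functions on $\gR$ with triple zeros and poles are built by means of Abel's
theorem. Their cubic roots are shown to be single-valued on $\gR_3$; this requires a particular
root of a quartic equation, which is singled out by a condition on an elliptic integral. Then $A$ is
expanded in the resulting basis, and the twelve constants of the expansion are found from the
zeros and poles.

Here these steps are replaced by a study of one cubic equation. For a continuous wedge of
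opening $3\pi/2$ the solution is built from simple fractions in $\cos(2\alpha/3)$, where
$\alpha$ is the spectral angle (see the review \cite{NAA}). This variable is linked with
$\cos2\alpha$ by a cubic equation. We find the lattice counterpart of that equation. The
construction of $A$ then amounts to computing a discriminant and following the roots along the
real axis.

Several ingredients are borrowed. The Sommerfeld integral, the surface $\gR_3$, the functional
problem for $A$, and the plan of checking the integral are those of \cite{SK20,SK22}.
Expressing the unknown through one function invariant under reflections is the idea of the
conformal gluing function in the theory of random walks \cite{FIM,Raschel}. Elvey Price
\cite{EP} counts walks avoiding a quadrant by splitting the curve according to whether $|x|$ and
$|y|$ exceed~1, as we do. Up to scaling, our function $Q$ is Jacobi's cubic transformation
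\cite{Jacobi}; for real parameters, the sheets of its inverse appear in random matrix theory
\cite{BK}. Our quartic (\ref{eq_quartic}) turns into the equation
$T=1+256\lambda^{-2}T^3/(T+3)^3$ of Bousquet-M\'elou \cite{BM} for walks avoiding a quadrant
if $T=3(\ell-1)/(\ell+3)$. The contribution of the present paper is the formula (\ref{eq_A})
and its proof. No result of the works just listed is used in that proof.

The material is arranged in the following way.

In {\bf Section~\ref{sec_int}} the diffraction problem, the surface $\gR_3$ and the
Sommerfeld integral are described, and the main theorem is stated.

In {\bf Section~\ref{sec_cubic}} we study the roots of the cubic equation. This is the key step.

In {\bf Section~\ref{sec_A}} the transformant is assembled from these roots.

In {\bf Section~\ref{sec_basis}} Cardano's formula converts it to the form used in \cite{SK22}.

In {\bf Section~\ref{sec_ex}} an example is worked out.

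The {\bf Appendix} contains the check of the Sommerfeld integral, the proof of uniqueness, and a
comment on the basis chosen in \cite{SK22}.

\section{The Sommerfeld integral for a lattice right angle}
\label{sec_int}

\subsection{Problem formulation}

Put $\lambda=4-K^2$ and assume that ${\rm Im}[\lambda]\ne0$. The total field $u(m,n)$ should obey
\begin{equation}
u(m+1,n)+u(m-1,n)+u(m,n+1)+u(m,n-1)=\lambda\,u(m,n)
\label{eq_H}
\end{equation}
at all nodes with $m<0$ or $n<0$, and the boundary conditions
\begin{equation}
u(0,n)=0\quad(n\ge0),\qquad u(m,0)=0\quad(m\ge0).
\label{eq_bc}
\end{equation}
A plane wave $x^my^n$ obeys (\ref{eq_H}) if
\begin{equation}
x+x^{-1}+y+y^{-1}=\lambda .
\label{eq_disp}
\end{equation}
The incident wave is $u_\inc=x_\inc^my_\inc^n$, where $(x_\inc,y_\inc)$ is any solution of
(\ref{eq_disp}) with $0<|x_\inc|<1$, $0<|y_\inc|<1$. The radiation condition requires that
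$u-u_\inc$ be square summable.

This includes the setting of \cite{SK22}, where in addition ${\rm Im}[K]$ is small and the angle
of incidence is real.

\subsection{Riemann surfaces $\gR$ and $\gR_3$}

Split (\ref{eq_disp}) into two equations by introducing a variable $t$:
\begin{equation}
x+x^{-1}=\lambda/2+t,\qquad y+y^{-1}=\lambda/2-t .
\label{eq_t}
\end{equation}
Then $|x|=1$ iff $t$ belongs to the segment $I_x=-\lambda/2+[-2,2]$, and $|y|=1$ iff $t$ belongs
to $I_y=-I_x$. These two cuts lie on opposite sides of the real axis. Their complement $\Omega$
in the Riemann sphere is an annulus.

Let $X(t)$ and $Y(t)$ be the solutions of (\ref{eq_t}) of modulus less than~1. The function $X$
is analytic outside $I_x$, has a simple zero at infinity, and turns into $X^{-1}$ when continued
across $I_x$. The same is true for $Y$ and $I_y$.

Take twelve copies $N_j$ of $\Omega$, $j\in\mathbb{Z}/12\mathbb{Z}$. Glue $N_j$ to $N_{j+1}$
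crosswise along $I_x$ if $j$ is even, and along $I_y$ if $j$ is odd. The result is a compact
connected Riemann surface $\gR_3$. The local variable is $\sqrt{t-t_*}$ over an end $t_*$ of a
cut, $1/t$ at the infinite point $\infty_j$ of $N_j$, and $t$ elsewhere. Meromorphic functions
$x$, $y$ on $\gR_3$ are defined by the table
\begin{equation}
\begin{array}{c|cccc}
j\bmod4&0&1&2&3\\ \hline
x\mbox{ on }N_j&X&X^{-1}&X^{-1}&X\\
y\mbox{ on }N_j&Y&Y&Y^{-1}&Y^{-1}
\end{array}
\label{eq_xy}
\end{equation}
Let $\Lambda$ be the symmetry that sends $N_j$ to $N_{j+4}$ and keeps $t$. The quotient of
$\gR_3$ by $\Lambda$ is the dispersion surface $\gR$, i.~e.\ the compactified curve
(\ref{eq_disp}).

\vskip 6pt
\noindent
{\bf Remark.}
This is the covering used in \cite{SK20,SK22}. There it is drawn as six sheets over the
$x$-plane, and sheet number $k$ is $N_{2k-2}\cup N_{2k-1}$.

\vskip 6pt
Introduce
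\begin{equation}
v=(x-x^{-1})(y-y^{-1}),\qquad \Psi=\frac{dx}{x(y-y^{-1})}=\frac{dt}{v}.
\label{eq_Psi}
\end{equation}
By (\ref{eq_t}), $v^2=[(t+\lambda/2)^2-4]\,[(t-\lambda/2)^2-4]$, that is,
\begin{equation}
v^2=t^4-2\gamma Dt^2+D^2,\qquad D=\frac{\lambda^2-16}{4},\qquad
\gamma=\frac{\lambda^2+16}{\lambda^2-16}.
\label{eq_v2}
\end{equation}
This polynomial has simple zeros at the four ends of the cuts. Hence $\Psi$ is regular and
non-zero in each of the local variables. By (\ref{eq_xy}), the branches of $v$ on $N_j$ and on
$N_{j+1}$ differ by a sign.

\subsection{The functional problem and the main result}

Let $t_\inc$ correspond to $(x_\inc,y_\inc)$ by (\ref{eq_t}). It is a finite point of $\Omega$.
Denote by $\tilde x_1,\tilde x_2,\tilde x_3,\tilde x_4$ the points over $t_\inc$ lying in
$N_4,N_7,N_{10},N_1$, respectively. The values of $(x,y)$ at them are
\[
(x_\inc,y_\inc),\quad(x_\inc,y_\inc^{-1}),\quad(x_\inc^{-1},y_\inc^{-1}),\quad
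(x_\inc^{-1},y_\inc).
\]
Put $v_\inc=v(\tilde x_1)$. The following problem is Functional problem~1 of \cite{SK22}.

\vskip 6pt
\noindent
{\bf Functional problem.}
{\em Find a function $A$ meromorphic on $\gR_3$ whose only poles are simple poles at
$\tilde x_1,\dots,\tilde x_4$, such that the residue of $A\Psi$ at $\tilde x_k$ is
$(-1)^k/(2\pi i)$.}

\vskip 6pt
Let $C_j$ be a small loop about $\infty_j$, positive in the variable $1/t$. The Sommerfeld
integrals are
\begin{equation}
u_2(m,n)=\sum_{j=2}^{5}\int_{C_j}x^my^nA\Psi,\qquad
u_3(m,n)=\sum_{j=3}^{6}\int_{C_j}x^my^nA\Psi .
\label{eq_Som}
\end{equation}
The contours here are $\Gamma_2$ and $\Gamma_3$ of \cite{SK22}.

Taking the principal values of all radicals, define
\begin{equation}
\delta=(1-\gamma^2)^{1/3},\qquad r_k=\sqrt{1-\varpi^k\delta}\quad(k=1,2),\qquad
\ell=r_1+r_2+\frac{\gamma}{r_1r_2},
\label{eq_ell}
\end{equation}
\begin{equation}
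Q(z)=\frac{z\,(\ell z^2-3D)}{3z^2-\ell D}.
\label{eq_Q}
\end{equation}

\begin{theorem}
\label{th_main}
a) The cubic equation $Q(z)=t$ has a solution $z$ meromorphic on $\gR_3$ with
$z(\infty_4)=\infty$. The algebraic function
\begin{equation}
A=\frac{i\,v_\inc}{2\pi\,Q'(z_\inc)}\;\frac{1}{z-z_\inc},\qquad z_\inc=z(\tilde x_1),
\label{eq_A}
\end{equation}
solves the Functional problem. Any other solution differs from it by a constant.

b) For any solution of the Functional problem, $u_2=u_3$ when $m,n\le0$. The field equal to
$u_2$ for $m\le0$ and to $u_3$ for $n\le0$ is the unique solution of the diffraction problem. The
difference $u-u_\inc$ decays exponentially.

c) One has $A=q_0+q_1F_1+q_2F_2$, where $q_0,q_1,q_2$ are meromorphic on $\gR$, and $F_1,F_2$ are
meromorphic on $\gR_3$ and do not depend on the incident wave. They are cubic roots of functions
meromorphic on $\gR$, see (\ref{eq_G}).
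\end{theorem}

Part a) is proven in Sections~\ref{sec_cubic} and~\ref{sec_A}, part~b) in Appendices~1 and~2,
and part~c) in Section~\ref{sec_basis}.

\section{Mathematical basics: the cubic equation and its roots}
\label{sec_cubic}

\subsection{The coefficient $\ell$}

The expression (\ref{eq_ell}) is Euler's formula for a root of a quartic:

\begin{proposition}
\label{prop_ell}
For ${\rm Im}[\lambda]\ne0$ the number $\ell$ depends continuously on $\lambda$, obeys
\begin{equation}
\ell^4-6\ell^2-3=8\gamma\ell,
\label{eq_quartic}
\end{equation}
and differs from $0$ and $\pm3$. If $\lambda=\pm4i$, then $\ell>0$.
\end{proposition}

\noindent
{\bf Proof.}
We have $1-\gamma^2=-64\,(\lambda-16/\lambda)^{-2}$, and $\lambda-16/\lambda$ is not real. So
$1-\gamma^2\notin(-\infty,0]$, whence $\delta\ne0$ and $|\arg\delta|<\pi/3$. Therefore
$1-\varpi\delta$ and $1-\varpi^2\delta$ are not real, and all radicals in (\ref{eq_ell}) are
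continuous and non-zero.

Put $r_0=\gamma/(r_1r_2)$. Then $r_0^2=(1-\delta^3)/(1+\delta+\delta^2)=1-\delta$. Consequently,
\[
r_0^2+r_1^2+r_2^2=3,\qquad r_0^2r_1^2+r_1^2r_2^2+r_2^2r_0^2=3,\qquad r_0r_1r_2=\gamma .
\]
Squaring the identity $\ell^2-3=2(r_0r_1+r_1r_2+r_2r_0)$ gives $(\ell^2-3)^2=12+8\gamma\ell$,
which is (\ref{eq_quartic}). This equation excludes $\ell=0$. It also excludes $\ell=\pm3$,
because $\gamma^2\ne1$. Finally, for $\lambda=\pm4i$ we get $\gamma=0$, $\delta=1$, and
$\ell=2\,{\rm Re}[r_1]>0$. $\square$

\subsection{The three roots}

\begin{proposition}
\label{prop_roots}
The roots of $Q(z)=t$ are distinct for each $t\in\Omega$, and they form three single-valued
meromorphic functions $z_0,z_x,z_y$ in $\Omega$. Continuation across $I_x$ interchanges $z_0$
with $z_x$ and keeps $z_y$. Continuation across $I_y$ interchanges $z_0$ with $z_y$ and keeps
$z_x$. The function $z_0$ is odd, and $z_0(\infty)=\infty$.
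\end{proposition}

\noindent
{\bf Proof.}
{\bf 1.} {\em Branch points.}
Since $\ell D\ne0$ and $\ell^2\ne9$, the fraction (\ref{eq_Q}) is irreducible and has degree~3.
For $t=\infty$ the roots are $\infty$ and $\pm\sqrt{\ell D/3}$, and they are distinct. For finite
$t$ the equation reads
\begin{equation}
\ell z^3-3tz^2-3Dz+\ell Dt=0 .
\label{eq_cubic}
\end{equation}
By (\ref{eq_quartic}) and (\ref{eq_v2}), its discriminant is
\begin{equation}
108\,\ell D\,(t^4+D^2)-27\,(\ell^4-6\ell^2-3)\,D^2t^2=108\,\ell D\,v^2 .
\label{eq_disc}
\end{equation}
Thus, the roots merge only at the ends of the cuts. The discriminant has simple zeros there, so a
bypass about an end changes the sign of the product of the differences of the roots. Such a bypass
is therefore an odd permutation of three roots, i.~e.\ a transposition.

\vskip 6pt
\noindent
{\bf 2.} {\em The roots are single-valued in $\Omega$.}
The real axis, closed through infinity, is a loop generating the fundamental group of $\Omega$.
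Let $\sigma$ be the permutation of the roots along it. The loop encircles two branch points, so
$\sigma$ is even: it is the identity or a 3-cycle. The roots are distinct on the loop and, as
points of the sphere, depend continuously on $t$ and $\lambda$. Hence the type of $\sigma$ is the
same for all $\lambda$ in the upper half-plane, and the same for all $\lambda$ in the lower one.

It remains to take $\lambda=\pm4i$, when $\gamma=0$, $D=-8$, $\ell>0$. For real $t$ the equation
(\ref{eq_cubic}) then has real coefficients and the negative discriminant $-864\,\ell\,(t^4+64)$.
So exactly one root lies on $\mathbb{R}\cup\{\infty\}$. This is also true for $t=\infty$, since
$\ell D<0$. That root returns to itself along the loop. Hence $\sigma$ is the identity.

\vskip 6pt
\noindent
{\bf 3.} {\em Crossing the cuts.}
Since the roots are single-valued in $\Omega$, crossing a cut permutes them in the same way as a
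bypass about its end, i.~e.\ by a transposition. Suppose that the two cuts give the same
transposition. Then the remaining root is meromorphic on the whole sphere, so it is a rational
function $z(t)$ with $Q(z(t))=t$. This is impossible, because $Q$ has degree~3. Thus, exactly one
root is moved by both cuts. Call it $z_0$, and call its partners $z_x$ and $z_y$.

Finally, $Q$ is odd, and $t\to-t$ interchanges the cuts. So $-z_0(-t)$ is a root moved by both
cuts, i.~e.\ it is $z_0(t)$. It follows that $z_0(\infty)$ is $0$ or $\infty$, and $0$ is not a
root for $t=\infty$. $\square$

\section{Constructing the Sommerfeld transformant}
\label{sec_A}

Let us prove part a) of Theorem~\ref{th_main}. Place the roots on $\gR_3$ as follows:
\begin{equation}
\begin{array}{c|cccccc}
j\bmod6&0&1&2&3&4&5\\ \hline
z\mbox{ on }N_j&z_x&z_0&z_y&z_y&z_0&z_x\\
\mbox{cut leading to }N_{j+1}&I_x&I_y&I_x&I_y&I_x&I_y
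\end{array}
\label{eq_z}
\end{equation}
By Proposition~\ref{prop_roots}, each entry turns into the next one (cyclically) when it is
continued across the indicated cut. The roots of (\ref{eq_cubic}) are bounded near the ends of the
cuts. Hence $z$ is meromorphic on $\gR_3$. Besides, $z(\infty_4)=\infty$ and
$z_\inc=z_0(t_\inc)$. The value $z_\inc$ is a simple root of (\ref{eq_cubic}) for $t=t_\inc$,
so $Q'(z_\inc)$ is finite and non-zero.

The function (\ref{eq_A}) has poles where $z=z_\inc$. At such a point $t=Q(z_\inc)=t_\inc$. The
three roots are distinct at $t_\inc$, so the point lies in a copy carrying $z_0$, i.~e.\ in
$N_1$, $N_4$, $N_7$, or $N_{10}$. These are exactly the points $\tilde x_k$.

Near each of them $z$ is a local variable, and $\Psi=Q'(z)\,dz/v$. So the pole is simple, and
the residue of $A\Psi$ is
\[
\frac{i}{2\pi}\,\frac{v_\inc}{v(\tilde x_k)}=\frac{(-1)^k}{2\pi i},
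\]
because $v(\tilde x_k)=(-1)^{k+1}v_\inc$. Thus, $A$ solves the Functional problem. The difference
of two solutions has no poles on the compact surface $\gR_3$, so it is a constant. $\square$

\section{Finding the basis functions $F_1$, $F_2$}
\label{sec_basis}

The transformant is already found, and we only have to rewrite it in radicals. Put
\[
H=t^2+\ell D,\qquad B=t^3+\tfrac12\,\ell D\,(3-\ell^2)\,t .
\]

\begin{proposition}
\label{prop_F}
There are functions $F_1,F_2$ meromorphic on $\gR_3$ and depending only on $K$, such that
$F_k\circ\Lambda=\varpi^kF_k$ and
\begin{equation}
\ell z=t+F_1+F_2,\qquad F_1F_2=H,\qquad F_1^3=B+\mu v,\qquad F_2^3=B-\mu v,
\label{eq_G}
\end{equation}
where $\mu$ is a constant with $\mu^2=-\ell^3D$. Any function meromorphic on $\gR_3$ is uniquely
represented as $q_0+q_1F_1+q_2F_2$ with $q_0,q_1,q_2$ meromorphic on $\gR$.
\end{proposition}

\noindent
{\bf Proof.}
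The substitution $w=\ell z-t$ turns (\ref{eq_cubic}) into $w^3-3Hw-2B=0$. By (\ref{eq_z}), the
functions $w$, $w\circ\Lambda$, $w\circ\Lambda^2$ are the three roots of this equation. For any
function $f$ on $\gR_3$ put
\[
f_k=\tfrac13\left(f+\varpi^{-k}f\circ\Lambda+\varpi^{-2k}f\circ\Lambda^2\right),\qquad k=0,1,2 .
\]
Then $f=f_0+f_1+f_2$ is the unique splitting of $f$ with $f_k\circ\Lambda=\varpi^kf_k$.

Take the Lagrange resolvents $F_1=w_1$, $F_2=w_2$. Vieta's formulae give $w_0=0$ and $F_1F_2=H$.
Hence $F_1+F_2=w$ and $F_1^3+F_2^3=w^3-3Hw=2B$. So $F_1^3$ and $F_2^3$ are $B\pm\sqrt{B^2-H^3}$,
while $B^2-H^3=-\ell^3Dv^2$ by (\ref{eq_quartic}). This proves (\ref{eq_G}).

For a meromorphic $f$, the functions $q_0=f_0$, $q_1=f_1/F_1$, $q_2=f_2/F_2$ are invariant under
$\Lambda$, so they are meromorphic on $\gR$. They are unique since the splitting is. $\square$

\vskip 6pt
Taking $f=A$, we obtain part c) of Theorem~\ref{th_main}.

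\vskip 6pt
\noindent
{\bf Remark.}
The coefficients for $A$ can be written down. Put $W=\ell z_\inc-t$. The factorization of
$a^3+b^3+c^3-3abc$ with $(a,b,c)=(F_1,F_2,-W)$ yields
\[
\frac{1}{z-z_\inc}=\ell\;
\frac{W^2-H+\bigl(W+\frac{B-\mu v}{H}\bigr)F_1+\bigl(W+\frac{B+\mu v}{H}\bigr)F_2}
{2B+3HW-W^3}.
\]

\section{An example}
\label{sec_ex}

This section is an illustration and is not used in the proof. Let the wave travel along the
diagonal, $x_\inc=y_\inc$. Then $t_\inc=0$, and $z_\inc=0$ because $z_0$ is odd. Besides,
$v_\inc=D$ and $Q'(0)=3/\ell$. Thus,
\[
A=\frac{i\,\ell D}{6\pi z}.
\]
The integrals (\ref{eq_Som}) are finite sums of residues. For the node $(-1,0)$ only $\infty_3$
contributes, and $x(y-y^{-1})=-1$ there. We get $u(-1,0)=-2\pi i\,A(\infty_3)$, whence
\[
u(-1,0)^2=\ell D/3 .
\]

As a check, let $|\lambda|$ be large. Then $\ell/3=1+4\lambda^{-2}+44\lambda^{-4}+\dots$, so
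$\ell D/3=\lambda^2/4-3-5\lambda^{-2}+\dots$. On the other hand, solving (\ref{eq_H}),
(\ref{eq_bc}) for the scattered field by iterations gives
$u(-1,0)=\lambda/2-3\lambda^{-1}-14\lambda^{-3}+\dots$. The square of this series has the same
three terms.

\section{Conclusion}

The field is obtained by the following steps.

\begin{enumerate}
\item Compute $D$, $\gamma$ and $\ell$ from $K$ by (\ref{eq_v2}) and (\ref{eq_ell}).
\item Solve the cubic equation (\ref{eq_cubic}). The root $z_0$ is the one that grows at
infinity, and $z_x$, $z_y$ are its continuations across the cuts. Place the roots on $\gR_3$ by
(\ref{eq_z}).
\item Find $z_\inc=z_0(t_\inc)$ and form the transformant (\ref{eq_A}).
\item Take the residues in (\ref{eq_Som}).
\end{enumerate}

No period has to be computed, and no differential equation has to be solved. The incident wave
enters only through the position of the pole in (\ref{eq_A}) and the constant factor.

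\section*{Appendix~1. Validity of the Sommerfeld integral}

Here and in Appendix~2 we prove part b) of Theorem~\ref{th_main}. By part~a), $A$ is
(\ref{eq_A}) plus a constant, so it is a function of $z$. Put $\omega=x^my^nA\Psi$ and
$\rho_j=\int_{C_j}\omega$. The form $A\Psi$ is regular at $\infty_j$, and $X$, $Y$ have simple
zeros at infinity. So (\ref{eq_xy}) shows that
\begin{equation}
\begin{array}{llll}
\rho_2=\rho_6=0&\mbox{if }m+n\le0,\qquad&\rho_3=0&\mbox{if }m\ge n,\\
\rho_4=0&\mbox{if }m+n\ge0,&\rho_5=0&\mbox{if }n\ge m.
\end{array}
\label{eq_van}
\end{equation}

\vskip 6pt
\noindent
{\bf Consistency and the Helmholtz equation}

\nobreak
For $m,n\le0$ we have $u_2-u_3=\rho_2-\rho_6=0$, so the field $u$ is well defined. Both $u_2$ and
$u_3$ are superpositions of plane waves, and they obey (\ref{eq_H}) at every node. If $m<0$, the
whole stencil lies in the half-plane where $u=u_2$. If $n<0$, it lies in the half-plane where
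$u=u_3$. Thus, $u$ obeys (\ref{eq_H}).

\vskip 6pt
\noindent
{\bf Boundary conditions}

\nobreak
Let $m=0$, $n\ge0$. Then $\rho_4=\rho_5=0$ by (\ref{eq_van}). By (\ref{eq_xy}) and (\ref{eq_z}),
each of $y$ and $z$ is the same function of $t$ on $N_2$ as on $N_3$, while $\Psi$ changes sign.
Hence $\rho_2+\rho_3=0$ and $u_2=0$.

Let $n=0$, $m\ge0$. Then $\rho_3=\rho_4=0$. Each of $x$ and $z$ is the same function of $t$ on
$N_5$ as on $N_6$, while $\Psi$ changes sign. Hence $\rho_5+\rho_6=0$ and $u_3=0$.

\vskip 6pt
\noindent
{\bf Radiation condition}

\nobreak
Let $m\le0$. Denote by $U$ the part of $\gR_3$ formed by $N_2,\dots,N_5$ and the cuts between
them. The form $\omega$ can have poles in $U$ only at $\infty_2,\dots,\infty_5$ and at
$\tilde x_1$. The residue at $\tilde x_1$ is $-u_\inc/(2\pi i)$. By the residue theorem,
\[
u_2-u_\inc=\int_{\partial U}\omega .
\]
The boundary $\partial U$ consists of two loops lying over $I_y$, one between $N_1$ and $N_2$,
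the other between $N_5$ and $N_6$. The function $y$ maps a neighborhood of either loop conformally
onto a neighborhood of the unit circle. In that neighborhood $t=\lambda/2-y-y^{-1}$ and
$x=X^{-1}$. So each loop contributes an integral
\[
\oint_{|y|=1}X^{|m|}\,y^n\,h(y)\,dy,
\]
where $h$ does not depend on $m,n$, the functions $h$ and $X$ are analytic near the circle, and
$|X|<1$ on it. Choose $\kappa<1$ so close to~1 that $h$ and $X$ are analytic and $|X|\le\kappa$ in
the ring $\kappa\le|y|\le1/\kappa$. Move the contour to $|y|=\kappa$ if $n\ge0$, and to
$|y|=1/\kappa$ if $n<0$. This gives
\[
|u-u_\inc|\le{\rm const}\cdot\kappa^{|m|+|n|}.
\]

For $n\le0$ take $N_3,\dots,N_6$ instead. The only pole of $A$ there is again $\tilde x_1$. The
two boundary loops lie over $I_x$, and $y=Y^{-1}$ on them. So the same argument applies with $x$
and $y$ interchanged.

\section*{Appendix~2. Uniqueness}

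The argument is the standard one, also used in \cite{SK22}. The difference $f$ of two solutions is
square summable and obeys (\ref{eq_H}), (\ref{eq_bc}). Multiply (\ref{eq_H}) for $f$ by $\bar f$
and sum over all nodes with $m<0$ or $n<0$. On the left, each pair of neighboring nodes $p,p'$
contributes the real number $\bar f(p)f(p')+\bar f(p')f(p)$. On the right we have
$\lambda\sum|f|^2$. Since $\lambda$ is not real, $f=0$. This completes the proof of
Theorem~\ref{th_main}. $\square$

\section*{Appendix~3. The basis chosen in \cite{SK22}}

This appendix is not needed for Theorem~\ref{th_main}. The basis functions are not unique, and
those of \cite{SK22} differ from (\ref{eq_G}) by factors meromorphic on $\gR$. For completeness,
we note that Theorem~4 of \cite{SK22}, which produces them, is a short consequence of classical
facts.

In the variable $\chi=\int\Psi$ the surface $\gR$ is a torus with periods $T_\alpha,T_\beta$,
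where ${\rm Im}[T_\alpha/T_\beta]>0$. The surface $\gR_3$ has periods $3T_\alpha,T_\beta$, and
$\Lambda$ is the shift by $T_\alpha$. The theorem says that for any $a$ and $k=1,2$ there is a
function $G_k$ on $\gR$ whose only pole and zero are a triple pole at $a$ and a triple zero at
$a+kT_\beta/3$, that $G_k^{1/3}$ is meromorphic on $\gR_3$, and that $\Lambda$ multiplies
$G_k^{1/3}$ by $\varpi^k$.

Jacobi's function $\theta(\chi)=\vartheta_1(\pi\chi/T_\beta\,|\,T_\alpha/T_\beta)$ is entire, has
simple zeros at the points of the period lattice and no other zeros, and obeys
\cite[Chapter~21]{WW}
\[
\theta(\chi+T_\beta)=-\theta(\chi),\qquad
\theta(\chi+T_\alpha)=-e^{-\pi i(2\chi+T_\alpha)/T_\beta}\,\theta(\chi).
\]
Hence the ratio $\theta(\chi-a-kT_\beta/3)/\theta(\chi-a)$ has period $T_\beta$ and is multiplied
by $\varpi^k$ under the shift by $T_\alpha$. Its cube is meromorphic on $\gR$ and has the required
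zero and pole, so it is $G_k$ up to a constant factor.

\end{document}
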